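\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\sw}{s_{\rm w}}
\newcommand{\cw}{c_{\rm w}}
\newcommand{\MW}{M_W}
\newcommand{\MZ}{M_Z}
\newcommand{\M}{\mathcal M}
\newcommand{\rd}{{\rm d}}
\newcommand{\ri}{{\rm i}}
\newcommand{\eps}{\epsilon}
\newcommand{\bb}{\mathsf b}
\newcommand{\bS}{\mathsf S}
\newcommand{\bG}{\mathsf G}
\newcommand{\bF}{\mathsf F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\FP}{FP}

\begin{document}

\begin{center}
{\Large\bf Completing the two-loop electroweak logarithms\\[1mm]
in gauge-boson pair production at the LHC}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
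We calculate the last unknown logarithmic term in the two-loop electroweak
corrections to $\bar du\to WZ,\,W\gamma$ at high energies. It is the two-loop
rapidity exponent in the matching at the weak scale, which we obtain in the
Standard Model for arbitrary external particles, with a massless photon and with
exact dependence on the $W$, $Z$, Higgs and top masses. Together with published
one-loop matching coefficients and anomalous dimensions, it fixes all terms
$\alpha^2\log^n(\hat s/\MW^2)$, $n=1,\dots,4$, for transverse and longitudinal
gauge bosons. It is also the missing input for their resummation at
next-to-next-to-leading logarithmic accuracy in the exponent. Special cases of
our formula reproduce known two-loop results in the SU(2) Higgs model and in
$\mathcal N=4$ Yang--Mills theory. For left-handed quarks the exponent is less
than half of its value in the equal-mass SU(2) model. The new term raises the
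partonic cross sections by a few per mille in the TeV range.

\section{Introduction}

The production of $WZ$ and $W\gamma$ pairs probes the self-interactions of the
electroweak gauge bosons. Deviations from the Standard Model (SM) are expected
to be largest at high invariant mass and wide scattering angle. In the same
region the electroweak corrections are enhanced by powers of
$L=\log(\hat s/\MW^2)$. Since they distort the energy dependence on which the
searches rely, they have to be controlled beyond the first order.

Accomando, Denner and Pozzorini \cite{ADP} applied the method of
Ref.~\cite{DP} to these processes. They obtained the terms $\alpha L^2$ and
$\alpha L$ and found corrections between $-5\%$ and $-20\%$. The complete
one-loop corrections have since been calculated for on-shell bosons
\cite{onshell} and with leptonic decays \cite{offshell}, and have been combined
with second-order QCD corrections \cite{Grazzini}.

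At two loops, the terms $\alpha^2L^4$ and $\alpha^2L^3$ are known from evolution
equations and diagrammatic calculations \cite{NLL}, and have recently been
automated \cite{LM}. For $W$-pair production the terms $\alpha^2L^2$ were given
in Ref.~\cite{KMPU}. The most complete treatment uses soft--collinear effective
theory \cite{CGKM,CFKM1}. The one-loop matching coefficients for di-boson
production are available in this framework \cite{CFKM2,FMCK} and have been
implemented in a Monte Carlo program \cite{DR}. The anomalous dimensions of the
unbroken theory, including Higgs and Yukawa contributions, have been calculated
up to three loops \cite{ST}.

These results do not determine the term $\alpha^2L$. The matching at the weak
scale contains one power of $L$ in the exponent, and its two-loop coefficient
depends on the whole mass spectrum. The two-loop matching is listed as unknown
in Refs.~\cite{MSBT,DD}, and we have found no later calculation of this
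coefficient in the SM. The closest result is that of Jantzen, K\"uhn, Penin and
Smirnov \cite{JKPS}, who obtained it for fermions in an SU(2) model with
degenerate gauge bosons and $M_H=\MW$ or $M_H=0$. They pointed out that a photon
interacting with the heavy bosons changes precisely this coefficient. Two-loop
form factors in an SU($N$) Higgs model were also studied in Ref.~\cite{AK}. Full
two-loop calculations have begun to appear for four-fermion processes
\cite{DY}, but to our knowledge not for di-boson production.

In this paper we calculate the missing coefficient in the SM and use it to
complete the two-loop logarithms for $WZ$ and $W\gamma$ production. The
factorization formula, the one-loop matching and the mass-independent anomalous
dimensions are taken from the literature. We consider virtual electroweak
corrections to the partonic amplitudes. QCD corrections, real radiation and
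hadronic cross sections are not treated.

The setup and the known ingredients are collected in Sect.~\ref{se:setup}, and
the results are stated in Sect.~\ref{se:result}. They are applied to $WZ$
production in Sect.~\ref{se:WZ} and to $W\gamma$ production in
Sect.~\ref{se:WA}, and summarized in Sect.~\ref{se:concl}. The derivation is
given in App.~\ref{app:deriv} and the checks in App.~\ref{app:checks}.

\section{Processes and their computation}
\label{se:setup}

We consider
\begin{equation}
\bar d_{\rm L}(p_1)\,u_{\rm L}(p_2)\to W^+(p_3)\,N(p_4),\qquad N=Z,A,
\end{equation}
where $A$ is the photon. The charge-conjugate processes follow from CP symmetry.
We take $\hat s\gg\MW^2$ at a fixed angle $\hat\theta$ between $\bar d$ and $N$,
so that
$\hat t=(p_1-p_3)^2=-\hat s(1+\cos\hat\theta)/2$ and
$\hat u=-\hat s(1-\cos\hat\theta)/2$, and we drop mass-suppressed terms.
Longitudinal $W^\pm$ and $Z$ bosons are produced by the Goldstone fields
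$\phi^\pm$ and $\chi$.

The couplings $g=e/\sw$ and $g'=e/\cw$ are $\overline{\rm MS}$ parameters at the
scale $\mu$, while $\MW$ and $\MZ$ are real pole masses. Inside two-loop
coefficients we may use $\cw=\MW/\MZ$. All fermions but the top quark are
massless. Infrared poles in $d=4-2\eps$ dimensions are removed by
$\overline{\rm MS}$ subtraction in the QED that describes the theory below the
weak scale. Unless stated otherwise, $\mu=\MW$.

With $y=Q-T^3$ and ${\bf T}^2=T(T+1)$, the generators are
\begin{equation}
I^{1,2}=\frac{T^{1,2}}{\sw},\qquad I^Z=\frac{T^3-\sw^2Q}{\sw\cw},\qquad I^A=-Q .
\end{equation}
They obey $[I^a,I^b]=\ri f^{abc}I^c$. We abbreviate
\begin{equation}
f_Z=f^{12Z}=\frac{\cw}{\sw},\qquad f_A=f^{12A}=-1,\qquad
C_W=(I^1)^2+(I^2)^2=\frac{{\bf T}^2-(T^3)^2}{\sw^2}.
\end{equation}
We rely on three established results.

(i) The amplitude factorizes as \cite{CGKM,CFKM1}
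\begin{equation}\label{fact}
\M=\Big(\prod_i\mathcal J_i\Big)\exp\Big(\frac L2\sum_iK_i\Big)\,
\mathcal S\;\mathcal C .
\end{equation}
The hard coefficient $\mathcal C$ is a vector in isospin space and is calculated
in the unbroken theory. The collinear factors $\mathcal J_i$ and the soft factor
$\mathcal S$ depend on the masses but not on $\hat s$. The rapidity exponent
\begin{equation}
K=\frac{\alpha}{4\pi}K^{(1)}+\Big(\frac{\alpha}{4\pi}\Big)^2K^{(2)}+\dots
\end{equation}
is also known as the collinear anomaly. It acts on the gauge index of a single
leg and does not depend on spin or on the process. It is the coefficient of the
rapidity divergence in the logarithm of the vacuum expectation value of two
light-like Wilson lines \cite{rapidity}.

(ii) Up to two loops, the hard coefficient satisfies
\begin{equation}\label{RG}
\frac{\rd\mathcal C}{\rd\log\mu^2}
=-\Big(\mathcal A\log\frac{\hat s}{\mu^2}+\mathcal B\Big)\mathcal C,
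\end{equation}
with
\begin{align}
\mathcal A&=-\frac14\sum_i\big(\gamma^W_{\rm cusp}{\bf T}_i^2
+\gamma^B_{\rm cusp}y_i^2\big),&
\mathcal B&=\frac12\Big(\gamma^W_{\rm cusp}\mathbb T
+\gamma^B_{\rm cusp}\mathbb Y-\sum_i\gamma_i\Big),\nonumber\\
\mathbb T&=\sum_{i<j}{\bf T}_i\!\cdot\!{\bf T}_j\log\frac{-s_{ij}-\ri0}{\hat s},&
\mathbb Y&=\sum_{i<j}y_iy_j\log\frac{-s_{ij}-\ri0}{\hat s}.
\end{align}
Here all charges are incoming and $s_{ij}\in\{\hat s,\hat t,\hat u\}$. In terms
of $a_W=g^2/16\pi^2$ and $a_B=g'^2/16\pi^2$,
\begin{equation}\label{cusp}
\gamma^W_{\rm cusp}=4a_W\Big[1+a_W\Big(\frac{70}9-4\zeta_2\Big)\Big],\qquad
\gamma^B_{\rm cusp}=4a_B\Big[1-\frac{104}9a_B\Big].
\end{equation}
The collinear anomalous dimensions $\gamma_i$ are normalized as in Eq.~(1.5) of
Ref.~\cite{ST}; for a light quark
$\gamma_q=-3(a_W{\bf T}^2+a_By^2)+\dots$\,. Their two-loop values are listed in
App.~A.2 of that paper, where each closed fermion loop carries a generation
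factor. Loops with a top Yukawa coupling count only once.

(iii) Let $c_0+c_1+\dots$ be the loop expansion of $\mathcal C$ at
$\mu^2=\hat s$, regarded as a function of the couplings. Let $D_0+D_1+\dots$ be
that of $(\prod_i\mathcal J_i)\mathcal S$. The one-loop terms $c_1$ and $D_1$ are
given in Refs.~\cite{FMCK} and \cite{CFKM2}, respectively; see also
Ref.~\cite{DR}.

\section{Electroweak \boldmath$\mathcal O(\alpha^2)$ corrections}
\label{se:result}

\subsection{The rapidity exponent}

At one loop $K^{(1)}=2(I^Z)^2\log(\MZ^2/\MW^2)$. Our main result, derived in
App.~\ref{app:deriv}, is
\begin{align}\label{K2}
K^{(2)}={}&\frac{4\,T^3(T^3-\sw^2Q)}{\sw^4}\big[\zeta_3-8\Cl_3(\vartheta)\big]
-28\zeta_3\frac{T^3Q}{\sw^2}\nonumber\\
&+4C_W\Big\{3\zeta_3+\frac{\cw^2}{\sw^2}
\big[4\Cl_3(\vartheta)-3\zeta_3+\ell(\cw^{-2})\big]\Big\}\nonumber\\
&-\frac{446}{27}\frac{{\bf T}^2}{\sw^4}+\frac{586}{27}\frac{y^2}{\cw^4}
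-\frac{2240}{81}Q^2\nonumber\\
&+2C_W\av{\Pi_{WW}}+2(I^Z)^2\av{\Pi_{ZZ}}+4I^AI^Z\av{\Pi_{AZ}}+2Q^2\av{\Pi_{AA}} .
\end{align}
Here $\Cl_3(\vartheta)=\sum_{n\ge1}\cos(n\vartheta)/n^3$,
$\sin(\vartheta/2)=\MZ/(2\MW)$, and
\begin{equation}\label{ellc}
\ell(\cw^{-2})=2\zeta_3-2\Li_3(\cw^2)+\big[\Li_2(\cw^2)+2\zeta_2\big]\log\cw^2
+\tfrac16\log^3\cw^2 .
\end{equation}

The last line of \eqref{K2} contains integrals over the one-loop self-energies
in the background-field Feynman gauge \cite{DWD}, at Euclidean momentum squared
$q$. For a loop with masses $m_1,m_2$ we set $\bar x=1-x$,
$\Delta=xm_1^2+\bar xm_2^2+x\bar xq$, and
\begin{align}\label{blocks}
\bb_{12}&=-\int_0^1\!\rd x\,\log\frac{\Delta}{\mu^2},&
\bS_{12}&=-\frac12\int_0^1\!\rd x\,(1-2x)\big[(1-2x)q+m_1^2-m_2^2\big]
\log\frac{\Delta}{\mu^2},\nonumber\\
\bF_{12}&=q\,\bb_{12}-2\bS_{12},&
\bG_{12}&=2\bS_{12}-4q\,\bb_{12}-\frac q3 .
\end{align}
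The self-energies are
\begin{align}
\Pi_{WW}={}&2\bG_{W0}+2f_Z^2\bG_{WZ}
+\frac{\bS_{WH}+\bS_{WZ}+9\bF_{00}+3\bF_{t0}+3m_t^2\bb_{t0}}{2\sw^2}\nonumber\\
&-\MW^2\Big[4\bb_{W0}+4h_Z^2\bb_{WZ}+\frac{\bb_{WZ}+\bb_{WH}}{\sw^2}\Big],
\label{PiW}\\
\Pi_{NN'}={}&2f_Nf_{N'}\bG_{WW}+2h_Nh_{N'}\bS_{WW}
+\sum_\psi I^N_\psi I^{N'}_\psi\,\bF_{\psi\psi}\nonumber\\
&+\frac{\delta_{NZ}\delta_{N'Z}}{\sw^2\cw^2}
\Big[\tfrac12\bS_{ZH}-\MZ^2\bb_{ZH}-2\MW^2\bb_{WW}+\tfrac32m_t^2\bb_{tt}\Big],
\label{PiN}
\end{align}
with $h_A=-1$ and $h_Z=(\cw^2-\sw^2)/(2\sw\cw)$. The sum runs over all chiral
fermions $\psi$ and their colours, except that only the top quark is kept in
$\Pi_{AA}$.

The bracket is the linear operation
\begin{equation}\label{bracket}
\av{\Pi_{VV'}}=\FP\int_0^\infty\!\rd q\,
\frac{\Pi_{VV'}(q)-\delta_{VV'}\,{\rm Re}\,\Pi_{VV}(-M_V^2)}
{(q+M_V^2)(q+M_{V'}^2)} .
\end{equation}
The finite part $\FP$ is obtained by restricting the integral to $q_0<q<q_1$ and
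dropping powers of $\log(q_{0,1}/\mu^2)$ as $q_0\to0$ and $q_1\to\infty$. All
brackets reduce to three functions of $(m_1,m_2;M)$. With
$w=x\bar xM^2/(xm_1^2+\bar xm_2^2)$ and $L_M=\log(M^2/\mu^2)$, they are
\begin{align}\label{HNP}
\cH&=\tfrac12L_M^2-2L_M+\int_0^1\!\rd x\,\Li_2\Big(1-\frac1w\Big),\nonumber\\
\cN&=-\int_0^1\!\rd x\,\Big[\log|1-w|+\frac{w\log w}{1-w}\Big],\qquad
\cP=\int_0^1\!\rd x\,\big[\zeta_2-\Li_2(1-w)\big].
\end{align}
In the $WW$ and $ZZ$ channels, with $M=M_V$,
\begin{gather}
\av q=-L_M,\qquad \av\bb=-\frac{\cN}{M^2},\qquad \av{q\bb}=\cH+\cN,\nonumber\\
\av\bS=\frac16\Big[\cH+\cN-\frac{2(m_1^2+m_2^2)}{M^2}\cN
+\frac{(m_1^2-m_2^2)^2}{M^4}(\cN-\cP)\Big]-\frac{L_M}9 .\label{dictVV}
\end{gather}
In the other two channels $m_1=m_2=m$, and with $M=\MZ$,
\begin{align}
AZ:&\quad \av q=-L_M,\quad \av{q\bb}=\cH,\quad
\av\bS=\frac16\Big[\cH-\frac{4m^2}{M^2}\cP\Big]-\frac{L_M}9,\label{dictAZ}\\
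AA:&\quad \av q=0,\quad \av{q\bb}=-4-2L_m-\frac{L_m^2}2,\quad
\av\bS=-\frac{26}{27}-\frac49L_m-\frac{L_m^2}{12}.\label{dictAA}
\end{align}
For a massless loop $\cH=\frac12L_M^2-2L_M+\zeta_2$ and $\cN=0$, and the terms
with $\cP$ are absent.

To indicate the size of the result we take $\MW=80.37$~GeV, $\MZ=91.19$~GeV,
$M_H=125.2$~GeV and $m_t=172.6$~GeV. Table~\ref{ta:int} lists the integrals,
evaluated by hand from series expansions and closed forms. They give
\begin{equation}
\av{\Pi_{WW}}=\frac{18.257}{\sw^2},\quad
\av{\Pi_{ZZ}}=\frac{12.490}{\sw^2\cw^2},\quad
\av{\Pi_{AZ}}=-\frac{18.123}{\sw\cw},\quad
\av{\Pi_{AA}}=14.085 .
\end{equation}
With $\Cl_3(\vartheta)=0.2396$ and $\ell(\cw^{-2})=-0.4488$ we obtain
\begin{equation}\label{K2num}
\sw^4K^{(2)}=13.59\,\big[{\bf T}^2-(T^3)^2\big]+23.82\,(T^3)^2
-8.11\,T^3Q-0.77\,Q^2 .
\end{equation}
The values for the fields needed here are shown in Table~\ref{ta:K}. For
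comparison, the equal-mass SU(2) result of Ref.~\cite{JKPS}, with twelve massless
left-handed doublets, is $23.3$ for any doublet. This is more than twice the SM
value for left-handed quarks.

\begin{table}[t]
\centering
\begin{tabular}{|c|r|r|r|}
\hline
$(m_1,m_2;M)$ & $\cH$ & $\cN$ & $\cP$\\ \hline\hline
$(W,0;W)$ & $-\zeta_2$ & $\zeta_2$ & $1$\\
$(W,Z;W)$ & $-3.8319$ & $0.4771$ & $0.4408$\\
$(W,H;W)$ & $-4.8188$ & $0.3552$ & $0.3365$\\
$(t,0;W)$ & $-4.9931$ & $0.3718$ & $0.3489$\\
$(W,W;Z)$ & $-3.4217$ & $0.6516$ & $0.5783$\\
$(Z,H;Z)$ & $-4.8636$ & $0.4016$ & $0.3770$\\
$(t,t;Z)$ & $-7.6517$ & $0.1926$ & $0.1879$\\ \hline
\end{tabular}
\caption{The integrals \eqref{HNP} for $\mu=\MW$.}
\label{ta:int}
\end{table}

\begin{table}[t]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
field & $u_{\rm L}$ & $d_{\rm L}$ & $W^\pm$ & $W^3$ & $B$ & $\phi^\pm$ & $\chi,H$\\
\hline
$\sw^4K^{(2)}$ & 9.71 & 11.31 & 28.53 & 27.19 & 0 & 7.93 & 12.75\\ \hline
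\end{tabular}
\caption{Two-loop rapidity exponents. Antiparticles have the same values.}
\label{ta:K}
\end{table}

\subsection{The two-loop amplitude}

Let $k_n=\frac12(\alpha/4\pi)^n\sum_iK_i^{(n)}$, and define the operator
\begin{equation}
\hat{\mathcal B}=\mathcal B+\sum_j\frac{\rd g_j}{\rd\log\mu^2}
\frac{\partial}{\partial g_j},
\end{equation}
where the derivatives act on all couplings $g_j$ to their right. Subscripts on
$\mathcal A$ and $\hat{\mathcal B}$ denote the loop order. At fixed couplings,
\eqref{RG} becomes
$\partial_L\mathcal C=(\mathcal AL+\hat{\mathcal B})\mathcal C$, with initial
value $c_0+c_1+\dots$ at $L=0$. The term $k_1$ is a number for given external
particles, because $(I^Z)^2$ has the same value on fields that mix. Iterating
the equation for $\mathcal C$ twice and inserting it in \eqref{fact}, we find
$\M=e^{k_1L}(D_0c_0+\M_1+\M_2+\dots)$ with
\begin{align}
\M_1={}&\tfrac12L^2D_0\mathcal A_1c_0+L\,D_0\hat{\mathcal B}_1c_0+D_0c_1+D_1c_0,
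\label{M1}\\[1mm]
\M_2={}&\tfrac18L^4\,D_0\mathcal A_1^2c_0
+L^3D_0\Big(\tfrac13\mathcal A_1\hat{\mathcal B}_1
+\tfrac16\hat{\mathcal B}_1\mathcal A_1\Big)c_0\nonumber\\
&+\tfrac12L^2\Big[D_0\big(\hat{\mathcal B}_1^2+\mathcal A_2\big)c_0
+D_0\mathcal A_1c_1+D_1\mathcal A_1c_0\Big]\nonumber\\
&+L\Big[D_0\big(\hat{\mathcal B}_2+k_2\big)c_0+D_0\hat{\mathcal B}_1c_1
+D_1\hat{\mathcal B}_1c_0\Big]+\mathcal O(L^0).\label{M2}
\end{align}
The real logarithmic terms of \eqref{M1}, together with $k_1L$, are the
corrections of Ref.~\cite{ADP}. Every quantity in \eqref{M2} other than $k_2$ is
among the published inputs of Sect.~\ref{se:setup} or is a $\beta$~function.
Equation \eqref{K2} therefore fixes all two-loop logarithms.

The same statement extends to all orders. Resumming the terms
$\alpha^nL^{n-1}$ in the exponent of \eqref{fact} requires the three-loop cusp
anomalous dimensions and $\beta$ functions, the two-loop $\gamma_i$, the one-loop
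matching and $K^{(2)}$ \cite{CFKM1}. After Ref.~\cite{ST}, only $K^{(2)}$ was
missing from this list.

\section{\boldmath$W^\pm Z$ production}
\label{se:WZ}

\subsection{Born level}

For transverse bosons we write the hard amplitude for $W^aW^b$ production as
$C_{\rm s}\delta^{ab}+C_{\rm t}\,\ri\varepsilon^{abc}T^c$ and that for $W^aB$
production as $C_BT^a$. Let $F_\pm=1/\hat t\pm1/\hat u$. Up to a common helicity
factor,
\begin{equation}\label{bornT}
c_0=(C_{\rm s},C_{\rm t},C_B)
=\Big(\frac{g^2F_+}4,\frac{g^2F_-}2,\frac{gg'F_+}6\Big),\qquad
D_0\,\mathcal C=\frac{\cw C_{\rm t}-\sw C_B}{\sqrt2}.
\end{equation}
With $l_\pm=\log(-\hat t/\hat s)\pm\log(-\hat u/\hat s)$, the matrices entering
$\mathcal B$ are (cf.\ Ref.~\cite{CFKM2})
\begin{equation}\label{TT}
\mathbb T=\begin{pmatrix}\frac{11}4\ri\pi&-l_-&0\\
-2l_-&\frac34\ri\pi-l_+&0\\0&0&-\frac14\ri\pi-l_+\end{pmatrix},\qquad
\mathbb Y=\frac{\ri\pi}{36}.
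\end{equation}
The fraction of the Born amplitude in which the $Z$ boson originates from $W^3$
is
\begin{equation}
G^Z=\frac{\cos\hat\theta}{\cos\hat\theta+\sw^2/(3\cw^2)} .
\end{equation}

For longitudinal bosons we use the basis $(1\otimes1,\,T^a\otimes T^a)$ for the
quark and Higgs doublets. Then $c_0\propto(g'^2/12,\,g^2)$, $D_0$ selects the
second component, and
\begin{equation}
\mathbb T=\begin{pmatrix}\frac32\ri\pi&\frac38l_-\\
2l_-&-\frac12\ri\pi-l_+\end{pmatrix},\qquad
\mathbb Y=\frac{5\ri\pi}{18}+\frac{l_-}6 .
\end{equation}
At one loop both sets of matrices reproduce the angular-dependent logarithms of
Ref.~\cite{ADP}.

\subsection{Effects of \boldmath$\mathcal O(\alpha^2)$ corrections}

The new term in \eqref{M2}, relative to the Born amplitude, is
$\delta^K=L\,D_0k_2c_0/(D_0c_0)$. From Table~\ref{ta:K},
\begin{equation}\label{dWZ}
\delta^K_{W_{\rm L}Z_{\rm L}}=20.85\,a_W^2L,\qquad
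\delta^K_{W_{\rm T}Z_{\rm T}}=\big(24.77+13.59\,G^Z\big)\,a_W^2L .
\end{equation}
The transverse correction depends on the angle because the $W^3$ and $B$
components of the $Z$ boson have different exponents. The cross section changes
by $2\delta^K$, which is listed in Table~\ref{ta:delta}. These numbers refer to
the new term alone, not to the sum of all terms in \eqref{M2}.

\begin{table}[t]
\centering
\begin{tabular}{|r||c|c|c|}
\hline
$\cos\hat\theta$ & $W_{\rm L}Z_{\rm L}$ & $W_{\rm T}Z_{\rm T}$ & $W_{\rm T}\gamma$\\
\hline\hline
$-0.5$ & 0.19 & 0.39 & 0.31\\
$0$    & 0.19 & 0.23 & 0.23\\
$0.5$  & 0.19 & 0.34 & 0.61\\ \hline
\end{tabular}
\caption{The correction $2\delta^K$ in per cent, for $\sqrt{\hat s}=2$~TeV and
$a_W=2.69\times10^{-3}$.}
\label{ta:delta}
\end{table}

\section{\boldmath$W^\pm\gamma$ production}
\label{se:WA}

\subsection{Born level}

Only transverse bosons contribute at leading power. The vector $c_0$ in
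\eqref{bornT} and the matrices \eqref{TT} are unchanged, while
\begin{equation}
D_0\,\mathcal C=-\frac{\sw C_{\rm t}+\cw C_B}{\sqrt2},\qquad
G^A=\frac{\cos\hat\theta}{\cos\hat\theta-1/3}.
\end{equation}
The radiation zero at $\cos\hat\theta=1/3$ is a cancellation between the $W^3$
and $B$ components.

\subsection{Effects of \boldmath$\mathcal O(\alpha^2)$ corrections}

The new term is
\begin{equation}
\delta^K_{W_{\rm T}\gamma}=\big(24.77+13.59\,G^A\big)\,a_W^2L .
\end{equation}
It weights the two components differently, so its contribution to the amplitude
does not vanish at the radiation zero. The pole of $G^A$ comes from the
normalization to the Born amplitude, and it explains the larger entry at
$\cos\hat\theta=0.5$ in Table~\ref{ta:delta}.

\section{Conclusion}
\label{se:concl}

We have calculated the two-loop rapidity exponent of the SM, Eq.~\eqref{K2},
without expanding in the mixing angle or in ratios of the heavy masses. Within
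the established factorization formula, it completes the logarithmic two-loop
corrections to $WZ$ and $W\gamma$ production. At this order only
energy-independent and mass-suppressed terms of the virtual amplitude remain
undetermined.

The new term is small, a few per mille of the partonic cross section at 2~TeV,
but the equal-mass SU(2) model gives a poor estimate of it. Since it depends
only on the quantum numbers of the individual legs, it applies to every
fixed-angle process that is not mass-suppressed. We have checked the formula
against known results in several special cases. Its dependence on $\MZ/\MW$ has
no published counterpart that we know of, and the high-energy limit of the
four-fermion calculations \cite{DY} could provide an independent test.

\appendix

\section{Two-loop rapidity exponent}
\label{app:deriv}

\subsection{Wilson-line representation}

We use the 't~Hooft--Feynman gauge and Euclidean notation. A Wilson line
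$\mathcal W=\av{{\rm P}\exp(\ri e\int\rd x_\mu V^a_\mu I^a)}$ runs from
$\Lambda_2v$ to the origin and then to $\Lambda_1u$, where $u^2=v^2=0$ and
$u\cdot v=-1/2$. The squared distance between $\lambda u$ and $\sigma v$ is
$z=\lambda\sigma$. The finite lengths regulate the rapidity divergence.

We organize $\log\mathcal W$ by the outermost attachments on the two segments,
as Erdo\u gan and Sterman did in the massless theory \cite{ES}. Boost invariance
makes the integrand a function of $z$, so that
\begin{equation}
\log\mathcal W=\int_0^{\Lambda_1}\!\rd\lambda\int_0^{\Lambda_2}\!\rd\sigma\,
\omega(\lambda\sigma)
=\int_0^{\Lambda_1\Lambda_2}\!\rd z\,\omega(z)\log\frac{\Lambda_1\Lambda_2}{z},
\end{equation}
up to end-point terms that do not grow with the lengths. The unrenormalized
exponent is the coefficient of $\log(\Lambda_1\Lambda_2)$,
\begin{equation}
K_{\rm bare}=\int_0^\infty\!\rd z\,\omega(z).
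\end{equation}

We omit a factor $(\alpha/4\pi)(\mu^2e^{\gamma_{\rm E}})^\eps$ per loop. The
propagator and its integrals are then
\begin{equation}
D_a(z)=\int_0^\infty\!\rd t\,t^{\eps-2}e^{-z/4t-tM_a^2},\quad
E_a(z)=\int_0^z\!\rd z'D_a(z'),\quad
\bar E_a(z)=\int_0^z\!\frac{\rd z'}{z'}E_a(z').
\end{equation}
Integration over $z$ is equivalent to integration over a Euclidean two-plane.
Hence an exchange with momentum-space form $\tilde f(k^2)$ satisfies
\begin{equation}\label{FT}
\int_0^\infty\!\rd z\,f(z)=4\int_q\tilde f(q),\qquad
\int_q\equiv\frac1{\Gamma(1-\eps)}\int_0^\infty\!\rd q\,q^{-\eps}.
\end{equation}
Single exchange gives $\omega=-\frac12\sum_aI^aI^aD_a$, and therefore
\begin{equation}\label{K1}
K^{(1)}_{\rm bare}=-2\sum_aI^aI^aJ_a,\qquad
J_a=\int_q\frac1{q+M_a^2}=\Gamma(\eps)M_a^{-2\eps},\qquad J_A=0 .
\end{equation}
Minimal subtraction yields $K^{(1)}=2C_WL_W+2(I^Z)^2L_Z$, where
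$L_a=\log(M_a^2/\mu^2)$.

At two loops there are double exchanges, triple-gauge-boson vertices and
self-energy insertions. Diagrams confined to one segment vanish because
$u^2=v^2=0$. The exception is the $k_\mu k_\nu$ part of a self-energy. It is a
total derivative along the whole line and gives end-point terms only.

\subsection{Double exchange}

The ladder and the crossed ladder contribute to $\mathcal W$ the integrand
\begin{equation}
\frac14\sum_{a,b}\Big[I^aI^bI^bI^a\,D_a\bar E_b
+I^aI^bI^aI^b\,\frac{E_aE_b}{z}\Big].
\end{equation}
To form $\log\mathcal W$ we subtract $\partial_\lambda\partial_\sigma$ of half
the square of the one-loop term $-\frac12\sum_aI^aI^a\bar E_a(\lambda\sigma)$.
Since $C_W$, $(I^Z)^2$ and $Q^2$ commute, this is the same expression with both
group factors replaced by $I^aI^aI^bI^b$. With
$X^{acb}=\ri f^{acb}I^aI^cI^b$ (no sum), the difference is
\begin{equation}\label{dex}
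\omega_{\rm ex}=\frac14\sum_{a,b}I^a\big[I^bI^b,I^a\big]D_a\bar E_b
+\sum_{a,b,c}X^{acb}\,\frac{E_aE_b}{4z}.
\end{equation}
For equal masses the first term vanishes, because $\sum_bI^bI^b$ is a Casimir
operator. In the SM it survives. Integration by parts gives
\begin{equation}
\frac14\int_0^\infty\!\rd z\,D_a\bar E_b
=4\int_0^\infty\!\rd t_a\rd t_b\,(t_at_b)^{\eps-1}
e^{-t_aM_a^2-t_bM_b^2}\log\Big(1+\frac{t_a}{t_b}\Big).
\end{equation}
The Casimir property allows us to subtract the same integral with $M_b=\MW$.
Only $b=N$ and $a=1,2$ then contribute, and the difference is finite at
$\eps=0$, also for the photon. Setting $t_a=\xi t_b$ and integrating over $t_b$,
we get
\begin{equation}\label{lad}
K_{\rm lad}=4\sum_N\sum_{a=1,2}I^a\big[(I^N)^2,I^a\big]\,\ell(r_N),\qquad
\ell(r)=\int_0^\infty\!\frac{\rd\xi}{\xi}\log(1+\xi)\log\frac{1+\xi}{r+\xi},
\end{equation}
where $r_N=M_N^2/\MW^2$. We have $\ell(1)=0$ and
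\begin{equation}\label{ellp}
\ell'(r)=-\int_0^\infty\!\rd\xi\,\frac{\log(1+\xi)}{\xi(r+\xi)}
=-\frac{\zeta_2-\Li_2(1-r)}{r}.
\end{equation}
Integration yields $\ell(0)=2\zeta_3$ and Eq.~\eqref{ellc}.

\subsection{Triple-gauge-boson vertex}

Let $Y_{acb}(x_1,x_2,x_3)$ be the integral over a common vertex of three
propagators with masses $M_a,M_c,M_b$ that end at $x_1,x_2,x_3$. Attach $a$ and
$c$ to the $u$ segment at $\lambda>\lambda'$, and $b$ to the $v$ segment.
Contracting the vertex with $u,u,-v$ leaves only derivatives along $u$, and the
diagram equals
\begin{equation}
\frac12\sum X^{acb}\int_0^{\Lambda_2}\!\rd\sigma\int_0^{\Lambda_1}\!\rd\lambda
\int_0^\lambda\!\rd\lambda'\,(\partial_{\lambda'}-\partial_\lambda)\,
Y_{acb}(\lambda u,\lambda'u,\sigma v).
\end{equation}
There are boundary terms at $\lambda'=\lambda$ (twice), at $\lambda'=0$ and at
$\lambda=\Lambda_1$. With $U=t_at_b+t_at_c+t_bt_c$,
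\begin{equation}
Y_{acb}(\lambda u,\lambda'u,\sigma v)=\int\rd^3t\;U^{\eps-2}
\exp\Big[-\frac{\sigma(t_c\lambda+t_a\lambda')}{4U}-\sum_it_iM_i^2\Big].
\end{equation}
For long segments, the integral of the boundary term at $\lambda=\Lambda_1$
tends to
$4\int\rd^3t\,U^{\eps-1}t_a^{-1}\log(1+t_a/t_c)\,e^{-\sum t_iM_i^2}$. This is
independent of the lengths and does not contribute to $K$. Adding the mirror
diagram, we are left with
\begin{equation}\label{tri}
\omega_{\rm 3V}=\sum X^{acb}\big[Y_{acb}(\lambda u,\lambda u,\sigma v)
+Y_{acb}(\lambda u,\sigma v,\sigma v)-Y_{acb}(\lambda u,0,\sigma v)\big].
\end{equation}
The first two terms are treated in App.~\ref{app:self}.

The last terms of \eqref{dex} and \eqref{tri} each fall off as $1/z$, but their
sum is integrable. To see this, restrict the integral to $z<z_0$ and define
$\Lambda=\log[z_0e^{\gamma_{\rm E}}/4(t_a+t_b)]$. Substitute
$t_c=x\,t_at_b/(t_a+t_b)$, so that $U=t_at_b(1+x)$. With the measure
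$\rd\nu=\rd t_a\rd t_b(t_at_b)^{\eps-1}e^{-t_aM_a^2-t_bM_b^2}$, we find for
large $z_0$
\begin{align}
\int_0^{z_0}\!\rd z\,\frac{E_aE_b}{4z}&\to4\int\rd\nu\,\Lambda,\nonumber\\
\int_0^{z_0}\!\rd z\,Y_{acb}(\lambda u,0,\sigma v)&\to
4\int\rd\nu\,\Big[\Lambda-\int_0^\infty\!\rd x\,\log x\;\varphi'(x)\Big],
\end{align}
where $\varphi(x)=(1+x)^{\eps-1}\exp[-xM_c^2t_at_b/(t_a+t_b)]$. The cutoff
cancels for each triple of masses separately. The contribution to $K$ is
$\sum X^{acb}R_{acb}$, with
\begin{equation}\label{R}
R_{acb}=4\int\rd\nu\int_0^\infty\!\rd x\,\log x\;\varphi'(x).
\end{equation}

The limit of a massless photon is smooth. For $c=A$ this is evident. For $a=A$
we have $M_b=M_c=\MW$, and a singularity could only come from $t_a\to\infty$.
After integration over $t_b$, the coefficient of $t_a^{\eps-1}$ in that region is
proportional to $\int_0^\infty\rd x\log x\,\partial_x(1+x)^{-1}=0$. We may
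therefore calculate with $M_N>0$ and set $M_A=0$ at the end.

For $M_c=0$ the $x$ integral in \eqref{R} equals
$\psi(1-\eps)-\psi(1)=-\zeta_2\eps-\zeta_3\eps^2+\dots$\,. The remainder is
finite at $\eps=0$, and we integrate it by parts. This gives
\begin{align}
\tfrac14R_{acb}&=-\frac{\zeta_2}{\eps}+\zeta_2(L_a+L_b)-\zeta_3
+\rho(M_a^2,M_b^2;M_c^2),\label{Rexp}\\
\rho(M_a^2,M_b^2;M_c^2)&=\int\frac{\rd^3t}{U\,t_c}\,
e^{-t_aM_a^2-t_bM_b^2}\big(1-e^{-t_cM_c^2}\big).
\end{align}
The function $\rho$ depends only on mass ratios. We need
$\rho_1(r)=\rho(1,1;r)$ and $\rho_2(r)=\rho(r,1;1)$.

In the derivatives of both functions, call $t$ the parameter that multiplies
$r$, write the other two as $\xi t\bar x$ and $\xi tx$, and integrate over $t$.
For $\rho_1$ we then substitute $\xi=(1-\eta)^2/\eta$ and
$r=2-2\cos\vartheta$:
\begin{equation}
\rho_1'(r)=\int_0^\infty\!\frac{\rd\xi}{r+\xi}\int_0^1\!\frac{\rd x}{1+\xi x\bar x}
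=-2\int_0^1\!\frac{\rd\eta\,\log\eta}{1-2\eta\cos\vartheta+\eta^2}
=\frac{2\Cl_2(\vartheta)}{\sin\vartheta},
\end{equation}
where $\Cl_2(\vartheta)=\sum_{n\geq1}\sin(n\vartheta)/n^2$. Since $\rho_1(0)=0$,
\begin{equation}
\rho_1(r)=4\zeta_3-4\Cl_3(\vartheta),\qquad \rho_1(1)=\tfrac83\zeta_3 .
\end{equation}
For $\rho_2$ we obtain
\begin{equation}
\rho_2'(r)=-\int_0^1\!\frac{\rd x}{x}\int_0^\infty\!\frac{\rd\xi}{\xi}\,
\frac1{1+\xi x\bar x}\Big[\frac1{r+\xi\bar x}-\frac1{r+\xi}\Big].
\end{equation}
The first term of the integrand is $h(\xi\bar x)$, with
$h(\xi)=1/[(r+\xi)(1+x\xi)]$. We add and subtract $h(\xi)$ and use Frullani's
formula, $\int_0^\infty\rd\xi\,[h(\xi\bar x)-h(\xi)]/\xi=-(\log\bar x)/r$. Then
\begin{align}
\rho_2'(r)&=-\frac{\zeta_2}{r}+\int_0^\infty\!\frac{\rd\xi}{\xi(r+\xi)}
\Big[\log(1+\xi)-\frac\xi2\int_0^1\!\frac{\rd x}{1+\xi x\bar x}\Big]\nonumber\\
&=-\frac{\zeta_2}r-\ell'(r)-\frac12\rho_1'(r).
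\end{align}
With $\rho_2(1)=\rho_1(1)$ this integrates to
$\rho_2+\ell=2\zeta_3+2\Cl_3(\vartheta)-\zeta_2\log r$. Abbreviating
$\kappa=\zeta_2/\eps-2\zeta_2L_W$, we conclude from \eqref{Rexp} that
\begin{align}\label{Rfin}
\tfrac14R_{WNW}&=-\kappa+3\zeta_3-4\Cl_3(\vartheta_N),\nonumber\\
\tfrac14R_{NWW}+\ell(r_N)&=-\kappa+\zeta_3+2\Cl_3(\vartheta_N),
\end{align}
where $\vartheta_Z=\vartheta$, $\vartheta_A=0$, and $R_{WWN}=R_{NWW}$.

\subsection{Group factors}

For $I^\pm=(I^1\pm\ri I^2)/\sqrt2$ we have $[I^N,I^\pm]=\pm f_NI^\pm$,
$\{I^+,I^-\}=C_W$, and $[I^+,I^-]=\tau\equiv T^3/\sw^2$. It follows that
\begin{align}
X^{1N2}+X^{2N1}&=f_N\tau I^N-f_N^2C_W,\nonumber\\
X^{N12}+X^{N21}=X^{12N}+X^{21N}&=-f_N\tau I^N,\nonumber\\
\sum_{a=1,2}I^a\big[(I^N)^2,I^a\big]&=f_N^2C_W-2f_N\tau I^N .
\end{align}
Moreover $\sum_Nf_NI^N=\tau$ and $\sum_Nf_N^2=1/\sw^2$. Equations \eqref{lad} and
\eqref{Rfin} now give
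\begin{align}\label{NA}
K_{\rm lad}+\sum X^{acb}R_{acb}=4\kappa\frac{{\bf T}^2}{\sw^4}
+4\sum_N\Big\{&f_N\tau I^N\big[\zeta_3-8\Cl_3(\vartheta_N)\big]\nonumber\\
&+f_N^2C_W\big[4\Cl_3(\vartheta_N)-3\zeta_3+\ell(r_N)\big]\Big\}.
\end{align}
The finite part at $\mu=\MW$ is the first two lines of \eqref{K2}.

\subsection{Self-energy contributions}
\label{app:self}

Write the transverse inverse propagator as $(q+M_a^2)\delta_{ab}+\Pi_{ab}$. By
\eqref{FT} and \eqref{K1}, a self-energy insertion contributes
\begin{equation}\label{Kself}
K_{\rm self}=2\sum_{a,b}I^aI^b\int_q\frac{\Pi_{ab}(q)}{(q+M_a^2)(q+M_b^2)} .
\end{equation}
In momentum space, each of the first two terms of \eqref{tri} is a propagator
times the bubble $B_{12}=\Gamma(\eps)\int_0^1\rd x\,\Delta^{-\eps}$. The bubble
is symmetric in its two masses, so the two generators attached to it reduce to a
commutator. These terms are therefore included in \eqref{Kself} by the shift
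\begin{equation}
\Pi_{ab}\to\Pi_{ab}-(2q+M_a^2+M_b^2)\sum_{c,d}f^{acd}f^{bcd}B_{cd}(q).
\end{equation}
This is the pinch term \cite{PT}, which turns the 't~Hooft--Feynman self-energy
into that of the background-field Feynman gauge \cite{DWD}.

The latter has a simple form. Let $\theta^a$ be the antisymmetric generators on
the four real scalars and $\phi_0$ their vacuum value. Let $S_{12}$ be
$\bS_{12}$ with $-\log(\Delta/\mu^2)$ replaced by $\Gamma(\eps)\Delta^{-\eps}$.
Up to constants that renormalize the masses, the contributions to $\Pi_{ab}$,
summed over the particles in the loop, are
\begin{align}
\text{vectors and ghosts:}&\quad f^{acd}f^{bcd}\big[(2-2\eps)S_{cd}-4qB_{cd}\big],
\nonumber\\
\text{scalars:}&\quad\theta^a_{ij}\theta^b_{ij}\,S_{ij},\nonumber\\
\text{vector and scalar:}&\quad
-4(\theta^c\theta^a\phi_0)_i(\theta^c\theta^b\phi_0)_i\,B_{ci},\nonumber\\
\text{fermions:}&\quad
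(g_{\rm L}^ag_{\rm L}^b+g_{\rm R}^ag_{\rm R}^b)
\big[(q+m_1^2+m_2^2)B_{12}-2S_{12}\big]\nonumber\\
&\qquad-2(g_{\rm L}^ag_{\rm R}^b+g_{\rm R}^ag_{\rm L}^b)\,m_1m_2B_{12}.
\label{BFG}
\end{align}
Here $g^a_{\rm L,R}$ are the chiral couplings, $\phi_0$ is normalized by
$|\theta^a\phi_0|=M_a$, and the Goldstone bosons have masses $\MW$ and $\MZ$.
Inserting the SM couplings and removing the poles gives \eqref{PiW} and
\eqref{PiN}.

In this gauge the coupling counterterms subtract the poles proportional to $q$,
and $\Pi_{AA}(0)=\Pi_{AZ}(0)=0$ \cite{DWD}. The mass counterterms subtract
${\rm Re}\,\Pi_{VV}(-M_V^2)$, which also removes the tadpoles. The renormalized
integrand of \eqref{Kself} is thus finite for $\eps\to0$.

Ultraviolet poles of the $q$ integral arise only from the leading term at large
$q$. This term is mass independent and reads
\begin{equation}
\Pi\to\frac q\eps\Big[\Big(1-\frac{\zeta_2}2\eps^2\Big)
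(p_0+p_1\eps+p_2\eps^2)\Big(\frac{\mu^2}q\Big)^\eps-p_0\Big].
\end{equation}
We integrate it in $d$ dimensions for $q>q_1$, and set $\eps=0$ for $q<q_1$.
Using $e^{\gamma_{\rm E}\eps}/\Gamma(1-\eps)=1-\zeta_2\eps^2/2+\dots$, we find
\begin{equation}\label{split}
\int_q\frac{\Pi_{ab}}{(q+M_a^2)(q+M_b^2)}
=-\frac{p_0}{2\eps^2}+\frac{p_1}{2\eps}+\frac{p_2}2+\av{\Pi_{ab}} .
\end{equation}
Expanding the massless Beta integrals gives the coefficients
\begin{equation}\label{ptab}
\begin{array}{c|ccc|cc}
&\bS&\bF&\bG&2\bG+\bS+6\bF&\bS+10\bF\\ \hline
p_0&1/6&2/3&-11/3&-19/6&41/6\\
p_1&4/9&10/9&-67/9&-70/9&104/9\\
p_2&26/27&56/27&-404/27&-446/27&586/27
\end{array}
\end{equation}
The last two columns are the SU(2) and U(1) combinations. They multiply
${\bf T}^2/\sw^4$ and $y^2/\cw^4$, respectively.

The photon channel needs two further steps. First, light-fermion loops in
$\Pi_{AA}$ give scaleless integrals. Their share of $p_2$, which is
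$\frac{40}3\cdot\frac{56}{27}Q^2=\frac{2240}{81}Q^2$, must be removed, and their
share of the poles cancels against the QED subtraction.

Second, the heavy loops behave as $\Pi_{AA}\to q\,\pi_0(\eps)$ at small $q$. The
region $q<q_0$ contributes $-2Q^2\pi_0(\eps)(\mu^2/q_0)^\eps/\eps$ to
\eqref{Kself}. The one-loop QED subtraction is $-2Q^2/\eps$ times the low-energy
coupling, which differs from $\alpha$ by the factor
$1-(\alpha/4\pi)\pi_0(\eps)$. It therefore adds $2Q^2\pi_0(\eps)/\eps$. The sum
is $2Q^2\pi_0\log(q_0/\mu^2)$, which implements the prescription $\FP$ at the
lower limit. This establishes the last two lines of \eqref{K2}.

\subsection{Integrals over the self-energies}

Choose units with $\mu=1$ and write
$\bb=-\int\rd x\,[\log(x\bar x)+\log(q+M^2/w)]$. From
\begin{equation}
\FP\int_0^\infty\!\rd q\,\frac{\log(q+M^2/w)}{q+M^2}
=-\tfrac12L_M^2-\Li_2\Big(1-\frac1w\Big),
\end{equation}
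from its derivative with respect to $M^2$ at fixed $M^2/w$, and from
\eqref{ellp}, we obtain
\begin{gather}
\FP\int_0^\infty\!\frac{\rd q\;\bb}{q+M^2}=\cH,\qquad
M^2\!\int_0^\infty\!\rd q\,\frac{\bb-\bb(0)}{q(q+M^2)}=-\cP,\nonumber\\
M^2\!\int_0^\infty\!\frac{\rd q\;\bb}{(q+M^2)^2}
=\bb(0)+\int_0^1\!\rd x\,\frac{w\log w}{1-w}.
\end{gather}
In addition, ${\rm Re}\,\bb(-M^2)=\bb(0)-\int\rd x\log|1-w|$. The usual tensor
reduction reads
\begin{equation}
\bS=\frac16\Big[(q+2m_1^2+2m_2^2)\,\bb
+(m_1^2-m_2^2)^2\,\frac{\bb-\bb(0)}{q}\Big]+\frac q9+\text{const},
\end{equation}
where for equal masses the constant is fixed by $\bS(0)=0$. Partial fractions
then give \eqref{dictVV} and \eqref{dictAZ}. Finally, \eqref{dictAA} follows
from
$\FP\int_0^\infty\rd q\,\log(m^2+x\bar xq)/q=\frac12\log^2(x\bar x/m^2)+\zeta_2$
by integration over $x$.

\section{Checks}
\label{app:checks}

None of the following results was used to fix a coefficient in
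App.~\ref{app:deriv}.

\subsection{Ultraviolet poles}

The ultraviolet poles in \eqref{NA} and \eqref{split} are independent of the
masses and proportional to Casimir operators. The values of $p_0$ in
\eqref{ptab} are the one-loop $\beta$-function coefficients. The simple pole is
\begin{equation}
\frac1\eps\Big[\Big(4\zeta_2-\frac{70}9\Big)\frac{{\bf T}^2}{\sw^4}
+\frac{104}9\frac{y^2}{\cw^4}\Big],
\end{equation}
as required by the two-loop cusp anomalous dimensions \eqref{cusp}.

\subsection{SU(2) Higgs model}

For $\sw\to0$ at fixed $g$, the quantity $\sw^4K^{(2)}$ for a doublet is the
coefficient $\xi^{(2)}$ of Ref.~\cite{JKPS}. Using $\Cl_3(\pi/3)=\zeta_3/3$, its
bosonic part is
\begin{gather}
\xi^{(2)}_{\rm bos}=-\frac{391}{18}-5\zeta_3+\frac32\av\Pi,\nonumber\\
\Pi=2\bG_{WW}+\tfrac12(\bS_{WW}+\bS_{WH})-\MW^2(2\bb_{WW}+\bb_{WH}).
\end{gather}
For three equal masses, $\cH=-2\sqrt3\Cl_2(\frac\pi3)$ and
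$\cN=[4\Cl_2(\frac\pi3)-\pi]/\sqrt3$. For $M_H=\MW$, \eqref{dictVV} gives
$\av\Pi=-\frac{43}6\cH-\frac{15}2\cN$, so that
\begin{equation}
\xi^{(2)}_{\rm bos}=-\frac{391}{18}-5\zeta_3+\frac{15}4\sqrt3\,\pi
+\frac{13}2\sqrt3\Cl_2\Big(\frac\pi3\Big).
\end{equation}
This is Eq.~(21) of Ref.~\cite{JKPS}. For $M_H=0$ we use the first row of
Table~\ref{ta:int}, and the result changes by
\begin{equation}
-\frac18+\frac{11}{48}\pi^2+\frac38\sqrt3\,\pi-\frac54\sqrt3\Cl_2\Big(\frac\pi3\Big).
\end{equation}
This is the difference between their Eqs.~(12) and (11). For $n_f$ massless
Dirac fermions, $\Pi=2T_Fn_f\bF_{00}$ and $\av{\bF_{00}}=\frac23\zeta_2$. We
obtain $(\frac{112}{27}+\frac49\pi^2)C_FT_Fn_f$, which is their Eq.~(20).

\subsection{Massive and massless gauge bosons}

The SU(2) model does not test the ladder term \eqref{lad}. A test is provided by
planar $\mathcal N=4$ Yang--Mills theory with ${\rm U}(n+n')$ broken to
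${\rm U}(n)\times{\rm U}(n')$ and $n\gg n'$ \cite{N4}. Each pair of adjacent
external gluons acts as a fundamental Wilson line with its index in
${\rm U}(n')$. In planar diagrams the outer bosons have mass $m$ and the inner
ones are massless.

In a supersymmetric regularization the contributions \eqref{BFG} cancel. In
units of $g^4n^2$, the group factors are $-1/4$ for $R_{WAW}$ and $1/4$ for the
ladder. With $a=g^2n/8\pi^2$ and $\mu=m$, Eqs.~\eqref{lad} and \eqref{Rfin} give
\begin{equation}
K=\Big(\frac a2\Big)^2\big[\zeta_3+\ell(0)\big]=\frac34\zeta_3a^2 .
\end{equation}
In the logarithm of the four-gluon amplitude, the coefficient of the single
$\log s$ is $-\tilde{\mathcal G}_0$ in the broken theory and $\mathcal G_0/2$ in
the dimensionally regularized massless theory. Two adjacent pairs have the
invariant $s$, so \eqref{fact} requires
$-\tilde{\mathcal G}_0=\mathcal G_0/2+2K$. The known two-loop values
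$\tilde{\mathcal G}_0=\mathcal G_0=-\zeta_3a^2$ \cite{N4} satisfy this relation.
Two thirds of $K$ come from the ladder term.

\subsection{Heavy fermion in the photon propagator}

By \eqref{dictAA} and \eqref{ptab}, a heavy Dirac fermion of unit charge and
mass $m$ contributes
\begin{equation}
-Q^2\Big(\frac43L_m^2+\frac{40}9L_m+\frac{112}{27}\Big)
\end{equation}
to $K^{(2)}$. This is the known rapidity logarithm from massive fermion loops in
QED and QCD form factors \cite{heavy}. It tests the infrared subtraction of
App.~\ref{app:self}.

\end{document}
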